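\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\chull}[1]{\langle #1\rangle}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title[The smallest positive entropies of tree cycles]{The smallest positive entropies of tree cycles of any period}
\author{Claude}
\date{Autonomous unpublished manuscript}

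\begin{abstract}
Let $h_1(n)<h_2(n)<\cdots$ be the positive values taken by the topological entropy on the $n$-periodic tree patterns. Juher, Ma\~nosas and Rojas proved that $h_1(n)$ is the logarithm of the positive root of $x^n-2x-1$. For every $n\ge3$ we determine all the values up to $\log(5)/n$ and all the irreducible patterns that attain them. In particular, $h_s(n)$ is the logarithm of the positive root of $x^n-2x^s-1$ whenever $s\le\gamma n$, where the explicit constant $\gamma=0.377\ldots$ is optimal. We also count the values up to $\log(C)/n$ for any fixed $C>3$. If $k$ is the integer with $2k+1<C\le 2k+3$, there are $c(C)n^k+O(n^{k-1})$ of them, with an explicit constant $c(C)>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}
Since Sharkovskii's Theorem \cite{shar}, a central theme of Combinatorial Dynamics has been that a single periodic orbit of a one-dimensional map can force a great deal of dynamics. What is forced depends on the \emph{pattern} of the orbit, and a standard way to measure it is the topological entropy. For the interval, see \cite{bgmy,biblia}. For trees, the theory of patterns was founded in \cite{aglmm}, and we begin by recalling its language.

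An \emph{$n$-periodic model} is a triplet $(T,P,f)$, where $f$ is a continuous self-map of a finite tree $T$ and $P$ is a periodic orbit of period $n$ that contains the endpoints of $T$. We label the points of $P$ by $0,1,\dots,n-1$, so that $f$ acts as $i\mapsto i+1 \bmod n$. A \emph{discrete component} is a maximal subset of $P$ no two points of which are separated by a point of $P$. Two models have the same \emph{pattern} when their discrete components agree up to a cyclic shift of the labels. The \emph{entropy} $h(\mathcal P)$ of a pattern $\mathcal P$ is the infimum of the topological entropies of its models. We write $\Pos_n$ for the finite set of $n$-periodic patterns with positive entropy. Such a pattern is \emph{reducible} if, for some divisor $1<q<n$ of $n$, the convex hull of each residue class modulo $q$ contains no point of another class. The remaining patterns of $\Pos_n$ are \emph{irreducible} and form the set $\Irr_n$.

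Descriptions of the patterns of entropy zero can be found in \cite{Blokh,aglmm,reducibility,jmr2}. This paper is about the increasing list
\[ h_1(n)<h_2(n)<h_3(n)<\cdots \]
of the values of $h$ on $\Pos_n$. Alsed\`a, Juher and Ma\~nosas \cite{ajm} introduced the pattern $\mathcal Q_n$ with discrete components $\{0,n-1\}$ and $\{0,1,\dots,n-2\}$. Its entropy is $\log(\lambda_n)$, where $\lambda_n$ is the positive root of $x^n-2x-1$. They conjectured that $h_1(n)=\log(\lambda_n)$, and proved the lower bound for prime powers $n$ in \cite{ajm} and for patterns with two discrete components in \cite{forward}. The conjecture was settled by Juher, Ma\~nosas and Rojas \cite{jmr}. Their main theorem states that $\mathcal Q_n$ is the only pattern of least entropy in $\Pos_n$. They also showed that, for composite $n\ge6$, the least entropy in $\Pos_n\setminus\Irr_n$ is $\log(\lambda_{n/p})/p$, with $p$ the least prime factor of $n$. We are not aware of an earlier determination of $h_2(n)$.

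Our aim is to go beyond the first term of the list. For a tuple $\bs=(s_1,\dots,s_k)$ of integers with $0<s_i<n$, let $\lambda_{n,\bs}$ be the positive root of
\[ F_{n,\bs}(x)=x^n-2(x^{s_1}+\dots+x^{s_k})-1. \]
When $k=1$ we write $\lambda_{n,s}$. Call an integer $a$ \emph{admissible} if $n/3<a<n$ and $a\ne n/2$. Equivalently, $n=ma+r$ with $m\in\{1,2\}$ and $0<r<a$. For such $a$, let $\mu_{n,a}$ be the positive root of
\[ G_{n,a}(x)=x^{n+a}-x^n-x^a-2x^r-1. \]
These roots are unique by Descartes' rule, and they are larger than $1$. If $a>n/2$ then $G_{n,a}=(x^a+1)F_{n,n-a}$, so that $\mu_{n,a}=\lambda_{n,n-a}$.

Let $a$ be admissible and let $I\subset\{0,\dots,r-1\}$ contain $r-1$. We define $\mathcal Q_{n,a}^I$ to be the pattern whose discrete components are the sets
\[ \{i,i+a,\dots,i+ma\},\qquad i\in I, \]
together with the set of all labels not of the form $i+ca$ with $i\in I$ and $1\le c\le m$. For instance, $\mathcal Q_{n,n-1}^{\{0\}}=\mathcal Q_n$. Our first main result describes the list up to $\log(5)/n$.

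\begin{MainTheorem}\label{thmA}
Let $n\ge3$, and let $\mathcal A_n$ be the set of admissible $a$ such that $\mu_{n,a}^n\le5$.
\begin{enumerate}
\item The values of $h$ on $\Pos_n$ that do not exceed $\log(5)/n$ are exactly the numbers $\log(\mu_{n,a})=h(\mathcal Q^I_{n,a})$ with $a\in\mathcal A_n$.
\item The patterns in $\Irr_n$ with entropy at most $\log(5)/n$ are exactly the $\mathcal Q_{n,a}^I$ with $a\in\mathcal A_n$ and $\gcd(n,a)=1$.
\item The values of $h$ on $\Pos_n\setminus\Irr_n$ that do not exceed $\log(5)/n$ are exactly the numbers $\log(\mu_{n,a})$ with $a\in\mathcal A_n$ and $\gcd(n,a)>1$.
\end{enumerate}
\end{MainTheorem}

The values with $a<n/2$ appear only near the end of this range. Let $\xi$ be the real root of $x^3-x^2-x-3$, so that $\xi^2=4.538\ldots$, and set
\[ \gamma=\frac{\log((\xi^2-1)/2)}{\log(\xi^2)}=0.377\ldots \]

\begin{MainCorollary}\label{corB}
Let $n\ge3$ and $1\le s\le\gamma n$. Then $h_s(n)=\log(\lambda_{n,s})$, where $\lambda_{n,s}$ is the positive root of $x^n-2x^s-1$. If $\gcd(n,s)=1$, exactly $2^{s-1}$ patterns of $\Pos_n$ have this entropy, and they are irreducible. Otherwise, all patterns of $\Pos_n$ with this entropy are reducible. If $\gamma$ is replaced by a larger constant, the first assertion fails for all large $n$.
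\end{MainCorollary}

The case $s=1$ is the main theorem of \cite{jmr}. Their theorem on reducible patterns follows from the cases $s\le p$, because $\lambda_{n,p}^p=\lambda_{n/p}$. Our proofs use neither result.

The second main result concerns the values up to $\log(C)/n$ for an arbitrary constant $C$. Let $N_n(C)$ be the number of indices $j$ with $h_j(n)\le\log(C)/n$. It is zero for $C\le3$. For $C>3$, let $k\ge1$ be the integer with $2k+1<C\le2k+3$, and put
\[ K_C=\{u\in[0,\infty)^k: 1+2(C^{u_1}+\dots+C^{u_k})\le C\}. \]
Let $Y_C$ be the positive root of $(C-1)Y^3-(C+1)Y^2-2C$, and define
\[
c(C)=\frac{\vol(K_C)}{k!}+
\begin{cases}
\dfrac12-\dfrac{\log Y_C}{\log C}&\text{if }\xi^2<C\le5,\\[2mm]
0&\text{otherwise.}
\end{cases}
\]

\begin{MainTheorem}\label{thmC}
Let $k\ge1$ and fix $C$ with $2k+1<C\le2k+3$. Then $0<c(C)<1$ and
\[ N_n(C)=c(C)\,n^k+O(n^{k-1}). \]
If $k\ge2$, all but $O(n^{k-1})$ of the values counted are of the form $\log(\lambda_{n,\bs})$ with $0<s_1<\dots<s_k<n/2$.
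\end{MainTheorem}

So the order of growth of $N_n(C)$ changes exactly at the odd integers, and Theorem~\ref{thmA} covers the whole range in which it is linear. Another consequence is the asymptotic size of the terms of polynomially large index.

\begin{MainCorollary}\label{corD}
For every real $\vartheta\ge0$,
\[ \lim_{n\to\infty} n\,h_{\lceil n^\vartheta\rceil}(n)=\log(2\lfloor\vartheta\rfloor+3). \]
\end{MainCorollary}

Theorem~\ref{thmC} may be compared with the work of Leininger and Margalit \cite{lm} on pseudo-Anosov classes of genus $g$ and entropy at most $L/g$. They bound the number of conjugacy classes above and below by polynomials in $g$ whose degrees grow with $L$. For the entropies of tree cycles we obtain the exact degree and the leading coefficient. We do not give an exact list of values above $\log(5)/n$, and in the reducible case we list the entropies but not the patterns.

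Several ingredients come from earlier work. Models of constant slope for tree maps are known \cite{bdc}. Following an orbit through the branches at a fixed point is the idea behind the notion of division \cite{lmpy,ay1,Blokh}, and the constant $\log 3$ already occurs in Baldwin's estimates for transitive tree maps \cite{bald}. In Section~\ref{S7} we use an inequality of Ham and Song \cite{hs} and, as in \cite{mcm}, the expansion of a characteristic polynomial in disjoint loops. To tell the numbers $\lambda_{n,\bs}$ apart we use the method of Ljunggren \cite{lj} and Schinzel \cite{sch}.

The plan of the paper is the following. In Section~\ref{S2} we recall the facts we need about patterns and compute the entropies of our examples. In Section~\ref{S3} we attach to each pattern a \emph{rooted model} and define its \emph{rank}. Section~\ref{S4} explains the strategy and states the two core results. The first, Theorem~\ref{thmE}, is proved in Sections~\ref{S5} and~\ref{S6}, and the second in Section~\ref{S7}. Theorem~\ref{thmA} is proved in Section~\ref{S8}, and the remaining statements in Section~\ref{S9}.

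\section{Patterns and monotone models}\label{S2}
We denote by $\chull{S}$ the convex hull of a subset $S$ of a tree, by $[u,v]$ the arc from $u$ to $v$, and by $(u,v)$ this arc without its ends. The set of points of $T$ of valence different from $2$ is $V(T)$.

Let $(T,P,f)$ be a model of $\mathcal P$. A \emph{basic path} is a pair of distinct points $u,v\in P$ with $(u,v)\cap P=\emptyset$. It \emph{covers} the basic paths contained in $[f(u),f(v)]$. The $0$--$1$ matrix $M_{\mathcal P}$ of this relation depends only on $\mathcal P$. The model is \emph{monotone} if $f$ maps $[u,v]$ monotonically onto $[f(u),f(v)]$ for each basic path $\{u,v\}$.

Suppose that $W\supset V(T)$ is a finite invariant set. The closures of the components of $T\setminus W$ are the \emph{basic intervals}. If $f$ is monotone on each of them, the \emph{Markov graph} has the basic intervals as vertices and an arrow $e\to e'$ when $f(e)\supset e'$. Its transition matrix is the \emph{Markov matrix}. We write $\rho$ for the spectral radius. The following facts are from \cite{aglmm}, together with the usual formula for the entropy of a Markov map; see also \cite[Sections 1 and 2]{jmr2}.

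\begin{theorem}\label{known}
Every pattern $\mathcal P$ has a monotone model $(T,P,f)$. In such a model $P\cup V(T)$ is invariant and, if $M$ is the corresponding Markov matrix,
\[ h(\mathcal P)=\log\max\{\rho(M),1\}=\log\max\{\rho(M_{\mathcal P}),1\}. \]
\end{theorem}

In particular, if $M_{\mathcal P}$ has a positive eigenvector with eigenvalue $\lambda>1$, then $h(\mathcal P)=\log(\lambda)$. We apply this to two families.

\begin{lemma}\label{family1}
The pattern $\mathcal Q^I_{n,a}$ has entropy $\log(\mu_{n,a})$, and it is irreducible if and only if $\gcd(n,a)=1$. For fixed $n$ and $a$, the $2^{r-1}$ choices of $I$ give different patterns.
\end{lemma}
\begin{proof}
Put $\lambda=\mu_{n,a}$, $X=\lambda^a$ and $R=\lambda^r$. Then
\begin{equation}\label{XR}
RX=2R+1\ \text{ if }m=1,\qquad RX^2(X-1)=X+2R+1\ \text{ if }m=2.
\end{equation}
Let $\ell_i=\lambda^i$ for $0\le i<a+r$ and $\ell_i=\lambda^{i-n}(1+2R)$ for $a+r\le i<n$. On unordered pairs of labels in $\{0,\dots,n-1\}$ define
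\begin{gather*}
d(i,j)=\ell_i+\ell_j\quad\text{if }a\nmid j-i,\\
d(i,i+a)=\lambda^i(X-1),\qquad d(i,i+2a)=\lambda^i(1+1/R).
\end{gather*}
We have $\ell_{i+ca}=\ell_i+d(i,i+ca)$ for $i<r$ and $1\le c\le m$. Hence $d(i,j)$ is always the sum of $d$ over the basic paths contained in $[i,j]$. So $d$ is an eigenvector as soon as $d(i+1,j+1)=\lambda d(i,j)$ for every basic path $\{i,j\}$, where $n$ is read as $0$. This is clear unless the path contains $a+r-1$ or $n-1$. In that case, since $r-1\in I$, the path lies in $\{r-1,a+r-1,n-1\}$. For $m=1$ the required equality is $R+1=R(X-1)$. For $m=2$ the two paths containing $r-1$ give identities, and the third gives $(1+2R)/X+1=RX(X-1)$. Both equalities follow from \eqref{XR}.

Suppose that the classes modulo $q$ show that the pattern is reducible, and let $i=r-1$. The class of $i+a$ has a second point. Either this point is $i$ or $i+ma$, or the arc joining it to $i+a$ contains $i$. In each case $q\mid a$. Conversely, a label in $(u,v)$ is always congruent to $u$ or to $v$ modulo $a$. So if $\gcd(n,a)>1$ the pattern is reducible, with $q=\gcd(n,a)$.

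Finally, $I$ is the set of points that lie in two discrete components. Since $r<n/2$ and $\max I=r-1$, different choices of $I$ are not cyclic shifts of each other.
\end{proof}

\begin{lemma}\label{family2}
Let $0<s_1<\dots<s_k<n/2$ and $E=\{n-s_1,\dots,n-s_k\}$. The pattern with discrete components $E\cup\{0\}$ and $\{0,\dots,n-1\}\setminus E$ has entropy $\log(\lambda_{n,\bs})$.
\end{lemma}
\begin{proof}
Put $\lambda=\lambda_{n,\bs}$ and, for $0\le j\le n$,
\[ \ell_j=\lambda^{j-n}\Bigl(1+2\sum_{e\in E,\ e\ge j}\lambda^{n-e}\Bigr). \]
Then $\ell_j=\lambda^j$ for $j\le\min E$. For $j<n$, the number $\ell_{j+1}$ equals $\lambda(\ell_j-2)$ if $j\in E$ and $\lambda\ell_j$ if not. Let $u_j=\ell_j-1$ for $j\in E\cup\{n\}$ and $u_j=\ell_j+1$ otherwise. So $u_n=0$, and $\lambda u_j=\ell_{j+1}+\lambda>0$ for $0<j<n$.

Given $0<j<n$, let $j+t$ be the first element of $E\cup\{n\}$ larger than $j$. Then $t<\min E$, because $\min E>n/2$. Thus $\{\tau,j+\tau\}$ is a basic path for $0\le\tau<t$. The last of these paths covers exactly $\{0,t\}$ and, if $j+t<n$, also $\{0,j+t\}$. Moreover
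\[ \lambda^tu_j=\ell_{j+t}+\lambda^t=u_{j+t}+u_t. \]
Give $\{0,j\}$ the weight $u_j$. Any other basic path covers either just its image or two paths containing $0$, and in fewer than $n$ steps it leads only to paths containing $0$. So the eigenvector equations assign a positive weight to it. By the last display, the equations also hold at the paths $\{0,j\}$.
\end{proof}

\section{Rooted models and jumps}\label{S3}
Let $T$ be a tree with a length metric $d$, let $f\colon T\to T$ be continuous with a fixed point $y$, and let $\lambda>1$. Let $x_i\ne y$, $i\in\mathbb Z$, be points with $f(x_i)=x_{i+1}$ and $x_{i+n}=x_i$. We do not require $n$ to be the least period. Put $P=\{x_i:i\in\mathbb Z\}$, and assume that $T=\chull{P}$ and that
\begin{equation}\label{slope}
d(f(u),f(v))=\lambda\,d(u,v)\quad\text{whenever }u,v\in T\text{ and }(u,v)\cap P=\emptyset.
\end{equation}
In particular $f$ is $\lambda$-Lipschitz. A \emph{branch} is a component of $T\setminus\{y\}$, and $D_i$ is the branch containing $x_i$. The points of a branch $D$ that are close to $y$ are mapped into a single branch $\sigma(D)$. By \eqref{slope}, $\sigma$ is a permutation of the branches. An integer $j$ is a \emph{jump} if $D_{j+1}\ne\sigma(D_j)$.

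\begin{defi}
If there is at least one jump, the above data form a \emph{rooted $n$-model of slope $\lambda$}. Its \emph{rank} is the number of different pairs $(D_j,D_{j+1})$ with $j$ a jump.
\end{defi}

\begin{proposition}\label{exist}
Let $\mathcal P\in\Pos_n$. There are a rooted $n$-model of slope $e^{h(\mathcal P)}$ and a divisor $q$ of $n$ with the following properties.
\begin{enumerate}
\item If $q>1$, then $\mathcal P$ is reducible and $q$ divides the length of every cycle of $\sigma$.
\item If $q=1$, then $T$ is obtained from the tree of a model of $\mathcal P$ by collapsing some subtrees to points, and the point labeled $i$ goes to $x_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\lambda=e^{h(\mathcal P)}$ and take a monotone model of $\mathcal P$ on a tree $T_0$. Its Markov matrix has a nonzero nonnegative eigenvector $v$, with $\sum_{e\to e'}v(e')=\lambda v(e)$. Collapse the basic intervals with $v(e)=0$ and give each of the others the length $v(e)$. We get a metric tree $T'$ that is not a point. Let $x_i$ be the image in $T'$ of the point labeled $i \bmod n$. An interval of length zero covers only intervals of length zero. Hence the map descends to the images of the ends of the basic intervals, and we extend it linearly to a map $f$ of $T'$. By monotonicity, $f$ multiplies distances by $\lambda$ on the image of any arc spanned by a basic path. An arc of $T'$ whose interior misses $P$ lifts to an arc of $T_0$ with the same property, and this lies in an arc spanned by a basic path. So \eqref{slope} holds on $T'$.

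Let $q$ be the largest divisor of $n$ such that the hulls $S_c=\chull{x_i:i\equiv c \bmod q}$, $c\in\mathbb Z/q\mathbb Z$, are pairwise disjoint and none is a point. The divisor $1$ has these properties. By \eqref{slope}, $f(S_c)=S_{c+1}$. Choose a fixed point $y_0\in S_0$ of $f^q$ and put $y_c=f^c(y_0)$. These points are not in $P$, for otherwise $x_{i+q}=x_i$ for all $i$ and each $S_c$ would be a point. Let $T$ be the union of the $S_c$ with all the $y_c$ identified to one point $y$. The induced map on $T$ fixes $y$ and satisfies \eqref{slope}, because different sets $S_c$ have different images.

Since $y_c$ is not an endpoint of $S_c$, the number $q'$ of branches is at least $2q$. Suppose that there are no jumps. Then $D_i=\sigma^i(D_0)$ for all $i$. So $q'$ divides $n$ and each branch contains exactly one class modulo $q'$. These classes have disjoint hulls in $T'$, and by the choice of $q$ one of the hulls is a point. Then $x_{i+q'}=x_i$ for all $i$, and each branch contains only one point of $P$. Now \eqref{slope} gives $d(y,x_{i+1})=\lambda d(y,x_i)$ for all $i$, against periodicity. Hence we have a rooted $n$-model.

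If $q=1$ then $T=T'$, which is (b). If $q>1$, the classes modulo $q$ have disjoint hulls in $T_0$ as well, and $q<n$, so $\mathcal P$ is reducible. Moreover $\sigma$ sends the branches in $S_c$ to branches in $S_{c+1}$. This proves (a).
\end{proof}

In a rooted model we write $x_i\prec x_j$, and say that $x_i$ is \emph{below} $x_j$, if $x_i\in(y,x_j)$. Only points of $P$ will be said to be below other points. We put
\[ \Lambda=\lambda^n,\qquad \ell_i=d(y,x_i),\qquad H_i=\lambda^{n-i}\ell_i,\qquad \delta_i=H_i-H_{i+1}. \]

\begin{lemma}\label{drop}
In a rooted $n$-model the following statements hold.
\begin{enumerate}
\item $\delta_j\ge0$ for all $j$. If no point is below $x_j$, then $\delta_j=0$ and $j$ is not a jump.
\item Let $j$ be a jump and let $x_i$ be the point below $x_j$ that is closest to $y$. Then $\delta_j\ge2\lambda^{n-j}\ell_i$, with equality if $x_i$ is the only point below $x_j$.
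\end{enumerate}
\end{lemma}
\begin{proof}
Statement (a) follows from \eqref{slope}. In (b) we have $\ell_{i+1}=\lambda\ell_i$ and $D_{i+1}=\sigma(D_j)\ne D_{j+1}$, by (a). Therefore
\[ \lambda\ell_i+\ell_{j+1}=d(x_{i+1},x_{j+1})\le\lambda(\ell_j-\ell_i), \]
with equality if $(x_i,x_j)\cap P=\emptyset$.
\end{proof}

\begin{remark}[{\bf Standing convention}]\label{conv}
We shift the indices and rescale the metric so that $\ell_0=\min_i\ell_i=1$. Then $H_i$ is nonincreasing, $H_0=\Lambda$, $H_n=1$ and $H_{i-n}=\Lambda H_i$. An interval of indices, such as $[0,n-1]$, consists of integers.
\end{remark}

\begin{corollary}\label{jumps}
Each jump $j\in[0,n-1]$ satisfies $\delta_j\ge2\lambda^{n-j}>2$. Hence, if there are $\nu$ such jumps, then $\Lambda>2\nu+1$. In particular, a model of rank $k$ has $\Lambda>2k+1$.
\end{corollary}

\section{Strategy of the proofs}\label{S4}
By Proposition~\ref{exist} and Corollary~\ref{jumps}, a positive entropy not exceeding $\log(2k+3)/n$ comes from a rooted model of rank at most $k$. We treat the largest possible rank and the smaller ranks in different ways.

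When the rank is $k$, the jumps use more than $2k$ of the total $\delta_0+\dots+\delta_{n-1}\le2k+2$. For $k\ge2$ we will see that what is left is too little for any other $\delta_i$ to be positive. For $k=1$ there is room for one more positive term, and this produces the numbers $\mu_{n,a}$ with $a<n/2$.

\begin{MainTheorem}\label{thmE}
Consider a rooted $n$-model of rank $k$ and slope $\lambda$, with $\lambda^n\le2k+3$. Then $x_0,\dots,x_{n-1}$ are different, and the following statements hold.
\begin{enumerate}
\item If $k\ge2$, then $\lambda=\lambda_{n,\bs}$ for some $\bs=(s_1,\dots,s_k)$.
\item If $k=1$, then $\sigma$ has a cycle of admissible length $a$, and $\lambda=\mu_{n,a}$. Moreover, for $i\in[0,n-1]$, the point $x_i$ separates two other points of $P$ if and only if $i<r$ and exactly one of the two belongs to $\{x_{i+a},\dots,x_{i+ma}\}$.
\end{enumerate}
\end{MainTheorem}

We do not classify the models of smaller rank, but we show that they have few slopes.

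\begin{proposition}\label{count}
Fix $C>3$ and $\kappa\ge1$. The slopes $\lambda\le C^{1/n}$ of the rooted $n$-models of rank $\kappa$ take $O(n^\kappa)$ values.
\end{proposition}

Theorem~\ref{thmA} follows from Theorem~\ref{thmE}(b). For Theorem~\ref{thmC} it will remain to show that the roots we have found are almost all different.

\section{Structure of the models of largest rank}\label{S5}
In this section and the next we assume the hypotheses of Theorem~\ref{thmE}. By Corollary~\ref{jumps} there are exactly $k$ jumps in $[0,n-1]$, and their pairs $(D_j,D_{j+1})$ are different. It follows that $n$ is the least period of $x_0$. Since $\delta_0+\dots+\delta_{n-1}\le2k+2$ and each jump contributes more than $2$,
\begin{equation}\label{budget}
\sum_{i\in E}\delta_i\le2\nu+2\quad\text{if }E\subset[0,n-1]\text{ contains at most }\nu\text{ jumps}.
\end{equation}
In particular, $\lambda^{n-j}\le2$ for each jump $j\in[0,n-1]$.

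If $x_i\ne x_j$ and $D_i=D_j$, let $t(i,j)$ be the least $t\ge1$ such that $i+t-1$ or $j+t-1$ is a jump.

\begin{lemma}\label{sep}
Let $t=t(i,j)$. Then $D_{i+\tau}=D_{j+\tau}$ for $0\le\tau<t$, and
\begin{equation}\label{sep1}
\lambda^td(x_i,x_j)\ge\ell_{i+t}+\ell_{j+t}.
\end{equation}
If in addition $x_i\prec x_j$, then
\begin{equation}\label{sep2}
H_j-H_{j+t}\ge\lambda^{i-j}(H_i+H_{i+t}).
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is clear. We have $D_{i+t}\ne D_{j+t}$. This holds by definition if only one of $i+t-1$ and $j+t-1$ is a jump. If both are, it holds because jumps that differ modulo $n$ have different pairs. So $d(x_{i+t},x_{j+t})=\ell_{i+t}+\ell_{j+t}$, which gives \eqref{sep1}. For \eqref{sep2}, substitute $d(x_i,x_j)=\ell_j-\ell_i$ and multiply by $\lambda^{n-j-t}$.
\end{proof}

Let $J$ and $J'$ be the first and the last jump in $[0,n-1]$, and put $p=J'+1-n\le0$. Then $[p,J']$ is a complete set of residues modulo $n$, and $[p,J-1]$ contains no jump. Set
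\[ w=H_{J'+1},\qquad \alpha=H_J/H_p,\qquad \beta=H_{J+1}/H_p. \]
By \eqref{budget}, $1\le w\le3$. Also $H_p=\Lambda w$, $H_J>w+2k$ and $H_{J+1}\ge w+2k-2$. Hence
\begin{equation}\label{ab}
\alpha>\frac{1+2k/w}{2k+3}\ge\frac13,\qquad
\beta\ge\frac{1+(2k-2)/w}{2k+3}\ge
\begin{cases}1/5&\text{if }k=1,\\ 5/21&\text{if }k\ge2.\end{cases}
\end{equation}

\begin{lemma}\label{main-strand}
If $i,j\in[p,J']$ and $x_i\prec x_j$, then $i\le J$.
\end{lemma}
\begin{proof}
Suppose that $J<i\le J'$ and let $t=t(i,j)$. Both $i+t$ and $j+t$ are at most $J'+1$, and $[j,j+t-1]$ contains at most one jump. Note that $H_{J'}>3$.

If $j<0$, then $j+n\ge J'+1$ and so $\ell_j=\lambda^jH_{j+n}<w$. But \eqref{sep2} gives
\[ \ell_j>\lambda^{i-n}(H_i+H_{i+t})\ge2w\lambda^{J-n}\ge w. \]

If $0\le j<i$, then \eqref{sep2} gives $H_j-H_{j+t}>3+1$, against \eqref{budget}.

If $j>i$, then $i+t\le J'$. Put $\theta=\lambda^{j-i}$. By \eqref{sep2}, $H_j-H_{j+t}>6/\theta$. Also $\delta_J\ge2\lambda^{n-J}>2\theta$. The sum of these two quantities exceeds $2\sqrt{12}>6$, against \eqref{budget} for $E=\{J\}\cup[j,j+t-1]$.
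\end{proof}

Let $a$ be the length of the cycle of $\sigma$ that contains $D_0$, and put $X=\lambda^a$. For $i,j\in[p,J]$ we have $D_i=D_j$ if and only if $a\mid j-i$. Some point is below $x_J$, so Lemma~\ref{main-strand} gives $a\le J-p<n$.

\begin{lemma}\label{Xlow}
We have $X>4/3$ if $k=1$, and $X>26/21$ if $k\ge2$.
\end{lemma}
\begin{proof}
Take $z\in D_0$ so close to $y$ that $d(v,f^a(v))=(X-1)d(y,v)$ for all $v\in[y,z]$. By \eqref{slope} and the boundedness of $T$, there is a least $b\ge0$ such that $f^b((y,z))$ meets $P$. Then $f^b$ multiplies distances by $\lambda^b$ on $[y,z]$. Write $x_u=f^b(v)$ with $v\in(y,z)$. We get
\[ d(x_u,x_{u+a})\le\lambda^bd(v,f^a(v))=(X-1)\ell_u. \]
Since $x_u\in(y,f^b(z))$ and $T=\chull P$, the point $x_u$ is below some point of $P$. By Lemma~\ref{main-strand} we can take $u\in[p,J]$.

Let $t=0$ if $D_u\ne D_{u+a}$, and $t=t(u,u+a)$ otherwise. In both cases \eqref{sep1} holds for this pair, and so
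\[ (X-1)H_p\ge(X-1)H_u>H_{u+t}. \]
As $u+t\le J+1$, we obtain $X>1+\beta$. By \eqref{ab}, this settles the case $k\ge2$.

Let $k=1$. If $u+a\le J$, then $u+a+t=J+1$. If $u+a>J$, then $[u,u+a-1]$ contains exactly one jump, so $D_{u+a}\ne\sigma^a(D_u)=D_u$ and $t=0$. In both cases $u+t\le J$, and hence $X>1+\alpha>4/3$.
\end{proof}

\begin{lemma}\label{noflip}
If $i,j\in[p,J]$ and $x_i\prec x_j$, then $j-i$ is a positive multiple of $a$.
\end{lemma}
\begin{proof}
Otherwise $i-j\ge a$. Then $t=t(i,j)$ satisfies $i+t=J+1$ and $j+t\le J$. By \eqref{sep2}, $H_p\ge H_j\ge H_J+X(H_J+H_{J+1})$, that is,
\[ X\le\frac{1-\alpha}{\alpha+\beta}. \]
By \eqref{ab}, this gives $X\le5/4$ if $k=1$ and $X\le7/6$ if $k\ge2$. Both contradict Lemma~\ref{Xlow}.
\end{proof}

\begin{lemma}\label{start}
We have $p=0$, $x_0\prec x_a$, $\ell_i=\lambda^i$ for $0\le i\le a$, and $X>k+1$.
\end{lemma}
\begin{proof}
Let $b$ be the least index in $[p,J]$ such that some point is below $x_b$. By Lemmas~\ref{main-strand} and~\ref{noflip}, $x_{b-ca}\prec x_b$ for some $c\ge1$ with $b-ca\ge p$. By Lemma~\ref{drop}(a), $H_p=H_{p+1}=\dots=H_b$.

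Let $\omega(i,j)=(\ell_i+\ell_j-d(x_i,x_j))/2$, the length of $[y,x_i]\cap[y,x_j]$. Since $T$ is a tree,
\begin{equation}\label{ultra}
\omega(i,l)\ge\min\{\omega(i,j),\omega(j,l)\}.
\end{equation}
For $i,j\in[p,b-1]$ the arc $(x_i,x_j)$ misses $P$, so $\omega(i+1,j+1)=\lambda\omega(i,j)$. From $\omega(b-ca,b)=\ell_{b-ca}$ we thus get $\omega(p,p+ca)=\ell_p$. Suppose that $c\ge2$. The numbers
\[ \omega(p+la,p+(l+1)a)=X^l\omega(p,p+a),\qquad 0\le l<c, \]
are positive and strictly increasing. By \eqref{ultra}, $\omega(p+a,p+ca)>\omega(p,p+a)$. A further use of \eqref{ultra} gives $\omega(p,p+a)\ge\omega(p,p+ca)=\ell_p$. So, whatever the value of $c$, we have $x_p\prec x_{p+a}$.

Apply \eqref{sep2} to this pair, for which $t=J+1-p-a$. Since $H_{p+a}=H_p$ and $H_{p+t}\ge H_J$, we get $1-\beta\ge(1+\alpha)/X$. With \eqref{ab},
\begin{equation}\label{Xbig}
X\ge\frac{1+\alpha}{1-\beta}>\frac53.
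\end{equation}

Suppose that $p<0$. Since $\ell_0\le\ell_{-1}$, some point is below $x_{-1}$, and so $p+a\le b\le-1$. Then $n-J'=1-p>a$, and each jump $j\in[0,n-1]$ has $\delta_j>2X$. It follows that $X<2$, by \eqref{budget}, and that $2k+3\ge H_J>w+2kX$. By \eqref{Xbig}, $w<3-4k/3\le5/3<X$. Therefore
\[ \alpha>\frac{1+2kX/w}{2k+3}>\frac{2k+1}{2k+3}\ge\frac35. \]
As $\beta\ge1/5$, the first inequality in \eqref{Xbig} gives $X>2$, a contradiction.

So $p=0$ and $w=H_n=1$. Now \eqref{ab} gives
\begin{equation}\label{ab2}
\alpha>\frac{2k+1}{2k+3},\qquad\beta\ge\frac{2k-1}{2k+3},
\end{equation}
and \eqref{Xbig} gives $X>k+1$.
\end{proof}

\section{Proof of Theorem~\ref{thmE}}\label{S6}
We keep the notation of Section~\ref{S5}, now with $p=0$ and $J'=n-1$. We have $a\le J$, $\lambda^J<2k+3$ and $\lambda^a>k+1$. Hence $J<2a$ if $k\ge2$, and $J<3a$ if $k=1$. When $k=1$ we also have $J=n-1$, and $a\nmid n$ because $D_0=D_n\ne\sigma(D_{n-1})=\sigma^n(D_0)$.

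In each of the two cases below we first prove that
\begin{equation}\label{star}
\text{only $x_0,\dots,x_{a-1}$ can be below other points.}\tag{$\star$}
\end{equation}
These $a$ points lie in different branches. So \eqref{star} implies that, for $0\le i<a$, the only point of $P$ that can separate two points of $P\cap D_i$ is $x_i$.

\begin{proof}[Proof of Theorem~\ref{thmE}]
\emph{Case 1: $J<2a$.} Let $i,j\in[0,n-1]$ with $x_i\prec x_j$, and let $t=t(i,j)$. We claim that
\begin{equation}\label{claim}
i+t\le a\quad\text{and}\quad j+t-1\text{ is a jump.}
\end{equation}
If $j\le J$, then $i=j-a$ by Lemmas~\ref{main-strand} and~\ref{noflip}, and $j+t-1=J$. So \eqref{claim} holds. If $j>J$, then $k\ge2$, $i+t\le J+1$ and $j+t\le n$. By \eqref{budget} for $E=[0,J-1]\cup[j,j+t-1]$ and by \eqref{sep2},
\[ 4\ge\Lambda-H_J+\lambda^{i-j}(H_J+H_{J+1})\ge\Lambda(1-\alpha)+\lambda^{i+t}(\alpha+\beta). \]
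If $\lambda^{i+t}\ge3$, the right-hand side is at least $3+3\beta$, which exceeds $4$ by \eqref{ab2}. Hence $\lambda^{i+t}<3<X$ and $i+t<a\le J$. So $i+t-1$ is not a jump, and $j+t-1$ is. This proves \eqref{claim}, and therefore \eqref{star}.

Now let $j\in[0,n-1]$ with $\delta_j>0$. By Lemma~\ref{drop}(a) there is $x_i\prec x_j$, with $0\le i<a$. Let $t=t(i,j)$. By \eqref{claim} and \eqref{star}, the arcs $(x_{i+\tau},x_{j+\tau})$ miss $P$ for $0\le\tau<t$. Some point is below $x_{j+t-1}$, and it can only be $x_{i+t-1}$. Thus
\[ \ell_{j+t-1}=\ell_{i+t-1}+\lambda^{t-1}(\ell_j-\ell_i)=\lambda^{t-1}\ell_j, \]
that is, $H_{j+t-1}=H_j$. Since $\delta_j>0$, this forces $t=1$. So $j$ is a jump, and $\delta_j=2\lambda^{n-j+i}$ by Lemma~\ref{drop}(b). Summing over $j$ we get
\[ \lambda^n-1=2(\lambda^{s_1}+\dots+\lambda^{s_k}) \]
with positive integers $s_1,\dots,s_k$, which are necessarily less than $n$. This proves (a).

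If $k=1$, then $n=a+r$ with $0<r<a$. The point below $x_{n-1}$ is $x_{r-1}$, so $s_1=r$ and $\lambda=\mu_{n,a}$. We have $\ell_i=\lambda^i$ for $0\le i<n$. By \eqref{star} and Lemma~\ref{start}, $d(x_i,x_{i+a})=\lambda^i(X-1)$ for $0\le i<r$. Hence $x_i\prec x_{i+a}$ for these $i$, and there are no other relations. This is (b).

\medskip
\emph{Case 2: $J\ge2a$.} Here $k=1$ and $n=2a+r$ with $0<r<a$. Put $R=\lambda^r$. From $\Lambda=RX^2\le5$ and $X>2$ we get $X<\sqrt5$ and $R<5/4$.

If \eqref{star} fails, Lemma~\ref{noflip} gives $x_i\prec x_{i+a}$ for some $a\le i<a+r$. Since $n-a<i+a$, inequality \eqref{sep2} yields
\[ H_{i+a}-1\ge(H_i+H_{n-a})/X\ge2H_{i+a}/X. \]
As $H_{i+a}\le5$, this forces $X\ge5/2$, which is false. So \eqref{star} holds. We have $d(x_0,x_a)=X-1$ and $d(x_r,x_n)=R+1$, and therefore
\begin{equation}\label{dist}
\begin{aligned}
d(x_i,x_{i+a})&=\lambda^i(X-1)&&\text{for }0\le i\le a,\\
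d(x_i,x_{i+2a})&=\lambda^i(1+1/R)&&\text{for }0\le i\le r.
\end{aligned}
\end{equation}

We claim that $(x_{i+a},x_{i+2a})$ misses $P$ for $0\le i<r$. If not, take the least $i$ for which it meets $P$. This arc has length $\lambda^iX(X-1)$ and contains $x_i$. By \eqref{dist}, $X(X-1)=(X-1)+(1+1/R)$. So $(X-1)^2=1+1/R>9/5$, against $X<\sqrt5$. The claim follows. Since $D_{a+r}\ne D_n$, it gives
\begin{equation}\label{last}
\ell_{a+r}+1=d(x_{a+r},x_n)=RX(X-1).
\end{equation}

The only point below $x_{n-1}$ is $x_{r-1}$, so $H_{n-1}=1+2R$ by Lemma~\ref{drop}(b). For $0\le i<r$ we get, using \eqref{dist},
\[ \ell_{i+2a}\ge\lambda^{i-r}(1+2R)=\ell_i+d(x_i,x_{i+2a}). \]
By the triangle inequality, equality holds. Thus $H_{2a}=1+2R$ and $x_i\prec x_{i+2a}$. By the claim, also $x_i\prec x_{i+a}$, and $x_i$ does not separate $x_{i+a}$ from $x_{i+2a}$.

Suppose that $x_i\prec x_{i+a}$ for some $r\le i<a$. Then $H_{i+a}=\Lambda$ by \eqref{dist}, so $H_{a+r}=\Lambda$ and $\ell_{a+r}=RX$. Now \eqref{last} gives
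\[ 1=RX(X-2)=\Lambda(1-2/X)<5(1-2/\sqrt5)<1, \]
which is absurd. This proves the assertion on separation in (b). It also shows that no point is below any of $x_{a+r},\dots,x_{2a-1}$. Hence $H_{a+r}=H_{2a}=1+2R$, that is, $\ell_{a+r}=(1+2R)/X$. Substituting in \eqref{last} we obtain $RX^2(X-1)=X+2R+1$, which says that $\lambda=\mu_{n,a}$.
\end{proof}

\section{Models of a given rank}\label{S7}
In this section we prove Proposition~\ref{count}. Consider a rooted $n$-model of rank $\kappa$ with $\lambda^n\le C$. By \eqref{slope}, $f$ is locally injective outside $P$, so the set $P\cup V(T)\cup\{y\}$ is invariant. Let $\Gamma$ be the corresponding Markov graph. It has fewer than $2n$ vertices. The lengths of the basic intervals form a positive eigenvector, so its spectral radius is $\lambda$. A loop is \emph{simple} if it visits no vertex twice.

\begin{lemma}\label{thin}
There is a constant $K$, depending only on $C$, such that each branch equals $D_i$ for at most $K$ indices $i\in[0,n-1]$, and its closure contains at most $2K$ basic intervals.
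\end{lemma}
\begin{proof}
Take a cycle of $\sigma$, of length $a$. It contains some $D_i$. If $j$ is the last jump before $i$, it also contains $D_{j+1}$. Let $e$ be the basic interval of $D_{j+1}$ that ends at $y$. The basic intervals that end at $y$ in the branches of the cycle form a simple loop of length $a$ through $e$.

Some iterate $f^b(e)$ contains a point $x_u$, by \eqref{slope}. Then $f^{b+l}(e)\supset[y,x_{u+l}]$ for all $l\ge0$, so $\Gamma$ has a path from $e$ to every vertex. Also, $f([y,x_j])\supset e$, so some basic interval of $D_j$ has an arrow to $e$. This arrow is not in the loop above, because $\sigma(D_j)\ne D_{j+1}$. Hence there is a second simple loop through $e$, of length $a'<2n$. The two loops determine subarcs of $e$ with disjoint interiors and relative lengths $\lambda^{-a}$ and $\lambda^{-a'}$. Therefore
\[ C^{-a/n}\le\lambda^{-a}\le1-\lambda^{-a'}\le1-C^{-2}, \]
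and $n/a$ is bounded in terms of $C$.

Between consecutive jumps, the visits of the orbit to a given branch of the cycle are $a$ steps apart. There are fewer than $C$ jumps in a period, so there are at most $n/a+C$ visits. This gives $K$. Finally, a branch with at most $K$ points of $P$ has fewer than $K$ points of valence larger than $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Here \emph{bounded} means bounded in terms of $C$ and $\kappa$. Let $\Delta$ be the directed graph whose vertices are the branches, with the arrows $D\to\sigma(D)$ and the $\kappa$ arrows $D_j\to D_{j+1}$ given by the jumps. The walk $D_0,D_1,\dots,D_n$ is closed and visits all vertices.

Each arrow $e\to e'$ of $\Gamma$ projects to an arrow of $\Delta$. Indeed, $e$ lies in an arc between two consecutive points of $P\cup\{y\}$ on some $[y,x_i]$. So $e'\subset[y,x_{j+1}]$ for some $j$ with $D_j=D_i$. By Lemma~\ref{thin}, a simple loop of $\Gamma$ therefore projects to a closed walk of $\Delta$, of the same length, that visits each vertex at most $2K$ times.

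Mark the ends of the $\kappa$ jump arrows. As seen in the proof of Lemma~\ref{thin}, every cycle of $\sigma$ has a marked vertex. Suppressing the unmarked vertices, we get a connected directed multigraph $\Delta_0$ with $v\le2\kappa$ vertices and $v+\kappa$ arrows, each with an integer length in $[1,n]$. Its cycle space $Z\subset\mathbb Q^{v+\kappa}$ has dimension $\kappa+1$. A closed walk defines an integer vector $z\in Z$, and its length is a linear function $\phi(z)$. Let $z_0\ne0$ be the vector of the walk $D_0,\dots,D_n$. Its entries are at most $K$, so there are boundedly many possibilities for $(\Delta_0,z_0)$. For each of them fix an integer basis $z_0,z_1,\dots,z_\kappa$ of $Z$. Then $\phi(z_0)=n$, and the other $\phi(z_i)$ are integers of size $O(n)$. So there are $O(n^\kappa)$ possibilities for $(\Delta_0,\phi)$. By the previous paragraph, each of them confines the lengths of the simple loops of $\Gamma$ to a set of bounded cardinality.

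Let $\Gamma'$ be a strongly connected component of $\Gamma$ with spectral radius $\lambda$. Let $M'$ be its matrix, $N<2n$ its number of vertices and $N'$ its number of arrows. We have the inequality of Ham and Song \cite{hs},
\[ N'-N+1\le\lambda^N\le C^2. \]
To see it, take a vertex at which a positive eigenvector of $M'$ is smallest. At most $\lambda^N$ paths of length $N$ start there. Take a directed spanning tree rooted at that vertex. Each of the $N'-N+1$ arrows outside the tree is the first arrow outside the tree on one of these paths.

Different simple loops give different elements of the cycle space of $\Gamma'$ modulo $2$, which has dimension $N'-N+1$. So $\Gamma'$ has boundedly many simple loops. Now
\[ \det(\mathrm{Id}-xM')=\sum(-1)^{l}x^{L_1+\dots+L_l}, \]
where the sum runs over the families of $l\ge0$ vertex-disjoint simple loops, of lengths $L_1,\dots,L_l$. Hence, once $(\Delta_0,\phi)$ is given, there are boundedly many possibilities for this polynomial. Its least positive root is $1/\lambda$, and the result follows.
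\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{S8}
It remains to pass from the rooted model back to the pattern.

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{family1}, all the values and patterns listed do occur. Conversely, let $\mathcal P\in\Pos_n$ with $h(\mathcal P)\le\log(5)/n$. Take the rooted model and the divisor $q$ given by Proposition~\ref{exist}. The rank is $1$ by Corollary~\ref{jumps}. By Theorem~\ref{thmE}(b), $h(\mathcal P)=\log(\mu_{n,a})$, where $a\in\mathcal A_n$ is the length of a cycle of $\sigma$. This proves (a).

If $q>1$, then $\mathcal P$ is reducible and $q$ divides $\gcd(n,a)$.

Suppose that $q=1$. Then $T$ is obtained by collapsing subtrees of the tree $T_0$ of a model of $\mathcal P$, and no two points of the orbit are identified. Shift the labels of $\mathcal P$ as in Remark~\ref{conv}. If $i$ separates $u$ from $v$ in $T_0$, then $x_i$ separates $x_u$ from $x_v$ in $T$. Let $I$ be the set of labels that are not endpoints of $T_0$. It is nonempty, since otherwise $M_{\mathcal P}$ would be a permutation matrix. By Theorem~\ref{thmE}(b), $I\subset[0,r-1]$. For $i\in I$, the components of $T_0\setminus\{i\}$ divide the other labels into at least two classes. This partition is refined by the one defined by $x_i$ in $T$, whose two classes are $\{i+a,\dots,i+ma\}$ and the rest. So the two partitions agree, and this determines the discrete components of $\mathcal P$. After a shift of the labels that takes $\max I$ to $r-1$, we have $\mathcal P=\mathcal Q_{n,a}^I$. By Lemma~\ref{family1}, it is irreducible exactly when $\gcd(n,a)=1$.

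The two cases together give (b) and (c).
\end{proof}

\section{Proof of Theorem~\ref{thmC} and Corollaries~\ref{corB} and~\ref{corD}}\label{S9}
For a polynomial $F$ with $F(0)\ne0$, put $\widetilde F(x)=x^{\deg F}F(1/x)$. Write $F_{n,\bs}=UV$, where $U$ is the minimal polynomial of $\lambda_{n,\bs}$. We call $\bs$ \emph{generic} if $\widetilde V=\pm V$. The next lemma is an instance of Schinzel's results on lacunary polynomials \cite{sch}, which rest on an idea of Ljunggren \cite{lj}. We include a proof.

\begin{lemma}\label{generic}
Fix $k\ge1$. All but $O(n^{k-1})$ of the tuples $0<s_1<\dots<s_k<n$ are generic.
\end{lemma}
\begin{proof}
Put $F=F_{n,\bs}$ and $W=U\widetilde V$. Then $W(x)W(1/x)=F(x)F(1/x)$. Comparing constant terms, the squares of the coefficients of $W$ add up to $4k+2$. So $W=\sum_{i=0}^lc_ix^{e_i}$ with $0=e_0<\dots<e_l$, and there are finitely many possibilities for $(c_0,\dots,c_l)$. Let $\eta=(n,s_1,\dots,s_k,e_0,\dots,e_l)$. Let $L$ be the rational subspace defined by the equation $e_0=0$ and by all the equalities between differences of two coordinates that hold at $\eta$. There are finitely many possibilities for $L$, independently of $n$.

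If the projection of $L$ to the first $k+1$ coordinates is not onto, then a nonzero linear form depending only on $L$ vanishes at $(n,\bs)$. This happens for $O(n^{k-1})$ tuples.

Otherwise the projection has a linear right inverse that sends $(n,\bs)$ to $\eta$. Write its coordinate $e_i$ as $u\mapsto\epsilon_i\cdot u/b$, with $\epsilon_i\in\mathbb Z^{k+1}$ and a common integer $b\ge1$. In $\mathbb C[z_0^{\pm1},\dots,z_k^{\pm1}]$ consider
\[ \mathbf F(z)=z_0^b-2(z_1^b+\dots+z_k^b)-1,\qquad \mathbf W(z)=\sum_ic_iz^{\epsilon_i}. \]
The substitution $z_0=x^{n/b}$, $z_i=x^{s_i/b}$ turns them into $F$ and $W$. By the definition of $L$, all the coincidences of exponents in the identity $W(x)W(1/x)=F(x)F(1/x)$ hold before the substitution. Hence $\mathbf W(z)\mathbf W(z^{-1})=\mathbf F(z)\mathbf F(z^{-1})$. The polynomial $\mathbf F$ is irreducible, by Eisenstein's criterion in the variable $z_0$. By unique factorization, $\mathbf W(z)$ is a monomial times $\mathbf F(z)$ or $\mathbf F(z^{-1})$. Since $W(0)=\pm1$, we get $W=\pm F$ or $W=\pm\widetilde F$. The second case is impossible, because $W$ vanishes at $\lambda_{n,\bs}>1$ and the only positive root of $\widetilde F$ is $1/\lambda_{n,\bs}$. So $\widetilde V=\pm V$.
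\end{proof}

\begin{lemma}\label{distinct}
The following statements hold.
\begin{enumerate}
\item Let $\bs$ and $\bt$ be generic, strictly increasing tuples with entries less than $n/2$. If $\lambda_{n,\bs}=\lambda_{n,\bt}$, then $\bs=\bt$.
\item There are $O(1)$ integers $0<s\le0.44n$ such that $\lambda_{n,s}=\mu_{n,a}$ for some admissible $a<n/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), both polynomials have the same factor $U$, and so $F_{n,\bs}\widetilde F_{n,\bt}=\pm\widetilde F_{n,\bs}F_{n,\bt}$. Modulo $x^{\lceil n/2\rceil}$ we have $\widetilde F_{n,\bs}\equiv\widetilde F_{n,\bt}\equiv1$. Hence $F_{n,\bs}\equiv\pm F_{n,\bt}$, and $\bs=\bt$.

In (b) we may assume that $s$ is generic, by Lemma~\ref{generic}. Substituting $x^n=2x^s+1$ in $G_{n,a}$, we see that $\lambda_{n,s}$ is a root of $x^{s+a}-x^s-x^r-1$. So $\deg U<0.94n$ and $\deg V>0.06n$. Each root $z$ of $V$ satisfies $z^n=2z^s+1$ and $z^{-n}=2z^{-s}+1$. Multiplying these equations gives $z^s=-1$, and then $z^n=-1$. Such a root is simple, since $zF_{n,s}'(z)=2s-n\ne0$. There are at most $\gcd(n,s)$ such numbers $z$. Thus $\gcd(n,s)>0.06n$, and the fraction $s/n$ has denominator at most $16$.
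\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We have $\lambda_{n,\bs}^n\le C$ if and only if $F_{n,\bs}(C^{1/n})\ge0$, that is, $\bs/n\in K_C$. The set $K_C$ is convex and has nonempty interior. Its points have coordinates at most $\log2/\log5<0.44$. Indeed, for $k\ge2$ they satisfy $C^{u_i}\le2$ with $C>5$. For $k=1$, the inequality $C^{-1}+2C^{u-1}\le1$ persists when $C$ is increased to $5$.

Let $\mathcal S$ be the set of integer tuples $0<s_1<\dots<s_k$ with $\bs/n\in K_C$. Counting lattice points,
\[ |\mathcal S|=\frac{\vol(K_C)}{k!}\,n^k+O(n^{k-1}). \]
By Lemma~\ref{family2}, each $\log(\lambda_{n,\bs})$ with $\bs\in\mathcal S$ is counted by $N_n(C)$. By Lemmas~\ref{generic} and~\ref{distinct}(a), there are $|\mathcal S|+O(n^{k-1})$ different such numbers.

Let $k\ge2$. By Proposition~\ref{exist} and Corollary~\ref{jumps}, each value counted by $N_n(C)$ comes from a rooted model of rank at most $k$. The ranks less than $k$ give $O(n^{k-1})$ values, by Proposition~\ref{count}. The rank $k$ gives only numbers $\log(\lambda_{n,\bs})$ with $\bs/n\in K_C$, by Theorem~\ref{thmE}(a). Only $O(n^{k-1})$ tuples have a repeated entry, and the others belong to $\mathcal S$ after reordering. This proves the theorem for $k\ge2$.

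Let $k=1$. By Theorem~\ref{thmA} and Lemma~\ref{distinct}(b), it remains to count the numbers $\mu_{n,a}\le C^{1/n}$ with $n/3<a<n/2$. For such $a$ we have $r=n-2a$. For fixed $x>1$, the quantity
\[ G_{n,a}(x)=(x^n-1)x^a-2x^{n-2a}-x^n-1 \]
increases strictly with $a$, so these numbers are all different. With $Y=C^{a/n}$,
\begin{equation}\label{GY}
Y^2G_{n,a}(C^{1/n})=(C-1)Y^3-(C+1)Y^2-2C.
\end{equation}
Hence $\mu_{n,a}^n\le C$ if and only if $a/n\ge\log Y_C/\log C$. The right-hand side of \eqref{GY} is negative at $Y=2$, so $Y_C>2>C^{1/3}$. At $Y=\sqrt C$ it equals $Y^2(Y^3-Y^2-Y-3)$, so $Y_C<\sqrt C$ if and only if $C>\xi^2$. Thus there are no such $a$ when $C\le\xi^2$, and there are $(1/2-\log Y_C/\log C)n+O(1)$ of them when $C>\xi^2$. In the latter case the coefficient lies in $(0,1/6)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
We have just seen that $\mu_{n,a}^n>\xi^2$ for admissible $a<n/2$. Also, $\lambda_{n,s}$ increases strictly with $s$, and $\lambda_{n,s}^n\le\xi^2$ if and only if $s\le\gamma n$. So Theorem~\ref{thmA}(a) gives $h_s(n)=\log(\lambda_{n,s})$ for $s\le\gamma n$. For these $s$, the only admissible $a$ with $\mu_{n,a}=\lambda_{n,s}$ is $a=n-s$, for which $r=s$. The assertions about the patterns now follow from Theorem~\ref{thmA}(b,c) and Lemma~\ref{family1}.

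Let $\gamma'>\gamma$. Choose $C\in(\xi^2,5]$ such that $\vol(K_C)=\log((C-1)/2)/\log C<\gamma'$. If $h_s(n)=\log(\lambda_{n,s})$ for all $s\le\gamma'n$, then $N_n(C)=\vol(K_C)n+O(1)$. For large $n$ this contradicts Theorem~\ref{thmC}, because $c(C)>\vol(K_C)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
Let $k=\lfloor\vartheta\rfloor$ and $0<\varepsilon\le2$. For large $n$ we have $N_n(2k+3)<n^k$. This follows from Corollary~\ref{jumps} if $k=0$, and from Theorem~\ref{thmC} if $k\ge1$. By the same theorem, $N_n(2k+3+\varepsilon)$ has order $n^{k+1}$, so it exceeds $\lceil n^\vartheta\rceil$ for large $n$. Hence, for large $n$,
\[ \log(2k+3)<n\,h_{\lceil n^\vartheta\rceil}(n)\le\log(2k+3+\varepsilon).\qedhere \]
\end{proof}

\end{document}
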